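\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[An elementary global surface of section]{An elementary global surface of section in the planar restricted 3-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Restricted 3-body problem, global surface of section, Hopf flow}

\begin{abstract}
Albers, Fish, Frauenfelder, Hofer and van Koert found a global disk-like surface
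of section near the light primary of the planar restricted 3-body problem, using
a convexity estimate and the theory of holomorphic curves. We give a short,
self-contained proof of their theorem which needs neither. A linear substitution
makes the regularized flow close to the Hopf flow, and the surface of section is
then a slightly deformed hemisphere.
\end{abstract}

\maketitle

\section{Introduction}

In a rotating frame, put the earth, of mass $1-\mu$, at $0\in\C$ and the sun, of
mass $\mu\in(0,1)$, at $1\in\C$. A massless satellite moves according to the
Hamiltonian
\[
H(q,p)=\frac12|p|^2+\langle p,iq\rangle-\langle p,i\mu\rangle
-\frac{1-\mu}{|q|}-\frac{\mu}{|q-1|},
\]
where $\langle\cdot,\cdot\rangle$ is the Euclidean inner product. The lowest
critical value of $H$ is attained at the Lagrange point $L_1$, and it tends to
$-\frac32$ as $\mu\to1$. The Levi-Civita substitution $q=2v^2$, $p=u/\bar v$
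removes the collisions with the earth. Up to a change of time, it turns the flow
at energy $-c$ into the flow on the zero set of $K_{\mu,c}=|v|^2(H+c)$, that is, of
\begin{equation}\label{eq:K}
K_{\mu,c}(v,u)=\frac12|u|^2+c|v|^2+2|v|^2\langle u,iv\rangle-\mu\Im(uv)
-\frac{\mu|v|^2}{|2v^2-1|}-\frac{1-\mu}{2}.
\end{equation}
Let $\Sigma_{\mu,c}$ be the component of $K_{\mu,c}^{-1}(0)$ containing the
collision circle $\{v=0,\ |u|^2=1-\mu\}$. For $-c<H(L_1)$ this is the regularized
double cover of the part of $H^{-1}(-c)$ surrounding the earth.

\begin{definition}
Consider a smooth flow without rest points on a closed three-manifold. An embedded
closed disk $\mathcal D$ is a \emph{global disk-like surface of section} if
\begin{itemize}
\item[(1)] its boundary is a periodic orbit;
\item[(2)] its interior is smooth and transverse to the flow;
\item[(3)] every other orbit meets its interior both in the future and in the past.
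\end{itemize}
\end{definition}

We give a new proof of the main theorem of \cite{AFFHK}.

\begin{theorem}\label{thm:main}
Given $c>\frac32$, there is $\mu_0(c)\in[0,1)$ such that $\Sigma_{\mu,c}$ carries
a global disk-like surface of section whenever $\mu_0(c)<\mu<1$.
\end{theorem}

The proof gives a little more. The disk is smoothly embedded up to its boundary,
and with a universal constant $\kappa>0$ one can take
\begin{equation}\label{eq:mu0}
\mu_0(c)=\max\big\{0,\ 1-\kappa(2c-3)^{3/2}\big\}.
\end{equation}

In \cite{AFFHK} the theorem is deduced from the convexity of $\Sigma_{\mu,c}$ and
a deep result of Hofer, Wysocki and Zehnder \cite{HWZ}, and the authors remark that
a perturbative proof seems impossible. There is, however, a model to perturb. As
$\mu\to1$ the surface $\Sigma_{\mu,c}$ shrinks to the origin, where the quadratic
part of $K_{\mu,c}$ describes two harmonic oscillators of \emph{equal} frequency.
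After magnification one therefore sees the Hopf flow.

To state this precisely, give $\C^2$ the symplectic form
$\Omega(a,b)=\langle ia,b\rangle$, so that a function $G$ has the Hamiltonian
vector field $i\nabla G$. Let
\[
B=\{z\in\C^2:|z|\le2\},\qquad G_0(z)=\tfrac12(|z|^2-1).
\]
The flow of $G_0$ on its zero set $S^3$ is the Hopf flow $z\mapsto e^{it}z$. For
$c>\frac32$ and $0<\mu<1$ put
\[
m=1-\mu,\qquad \omega=\sqrt{2c-2\mu-\mu^2}>\sqrt{2c-3},\qquad \eta=m/\omega^3 .
\]

\begin{proposition}\label{prop:round}
Let $\eta\le\frac1{64}$. There is a real linear isomorphism $L\colon z\mapsto(v,u)$,
symplectic up to a positive constant factor, such that $G=\frac1mK_{\mu,c}\circ L$
is smooth on $B$ and
\[
\|G-G_0\|_{C^k(B)}\le C_k\,\eta\qquad\text{for all }k,
\]
with $C_k$ depending only on $k$. The collision circle lies in $L(S^3)$.
\end{proposition}

Theorem \ref{thm:main} is a consequence of this and of the next statement, which
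we also prove in full.

\begin{theorem}\label{thm:hopf}
There is a neighborhood $\mathcal U$ of $G_0$ in $C^\infty(B)$ such that, for
$G\in\mathcal U$, the set $G^{-1}(0)$ is a regular level in the interior of $B$,
is diffeomorphic to $S^3$, and carries a smoothly embedded global disk-like
surface of section.
\end{theorem}

The whole argument is contained in Sections \ref{sec:round} and \ref{sec:hopf}.
Its tools are Taylor's formula, the implicit function theorem, the smooth
dependence of a flow on its vector field, and the simple connectivity of $S^3$.

\begin{remark}
The return map of the disk preserves the restriction of $\Omega$ to its interior,
which is an area form of finite total area. So the application of Franks' theorem
\cite{Franks} made in \cite{AFFHK} is available here too. We never use convexity,
but for small $\eta$ it follows from the case $k=2$ of
Proposition \ref{prop:round}, because $L$ is linear.
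\end{remark}

\section{History, known results and open questions}

Surfaces of section were introduced into the restricted problem by Poincar\'e
\cite{Poincare}. Birkhoff \cite{Birkhoff} asked whether the retrograde orbit
always bounds a disk-like one below the first critical value. The classical
results are perturbative. Conley \cite{Conley} and Kummer \cite{Kummer}
constructed annulus-like sections for very negative energies, and McGehee
\cite{McGehee} constructed disks around the heavy primary when the other mass is
small. The idea of treating the Levi-Civita system as a perturbation of two equal
oscillators is taken from Conley's work. Proposition \ref{prop:round} says that
this idea also covers the range of \cite{AFFHK}, since $\eta$ is small both when
$c\to\infty$ and when $\mu\to1$ with $c$ fixed.

Holomorphic curves have led much further; see the survey \cite{HS}. Liu and
Salom\~ao have answered Birkhoff's question for nearly equal masses \cite{LS1},
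for Hill's lunar problem \cite{LS2}, and at all subcritical energies when one
mass is sufficiently small \cite{LS3}. The last result contains
Theorem \ref{thm:main} and reaches energies which our method does not. Its proof
uses a rescaling to Hill's problem, a convexity theorem, index estimates and
holomorphic curves. Our $\eta$ is a constant multiple of $|\bar E|^{-3/2}$, where
$\bar E$ is the rescaled energy of \cite{LS3}.

The statement of Theorem \ref{thm:hopf} is not new. It is a special case of
\cite{HWZ}, and the closest earlier work is that of Abbondandolo, Bramham,
Hryniewicz and Salom\~ao \cite{ABHS}, who construct disk-like sections for Reeb
flows near the Hopf flow by perturbation; see also Benedetti and Kang \cite{BK}.
We follow their plan of moving a short periodic orbit onto a Hopf fiber and using
a standard disk spanning that fiber. Their applications require normalized contact
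forms and control of the return map up to the boundary. We need neither, and a
single Lipschitz estimate suffices. The existence of the short orbit goes back to
Seifert \cite{Seifert}, and its variational construction to Weinstein
\cite{Weinstein73}, Moser \cite{Moser} and Ginzburg \cite{Ginzburg}. Our proof of
Lemma \ref{lem:orbit} is a version of that construction based on Poincar\'e's
generating function, for which see \cite{Weinstein72}. What the present paper
adds is the reduction of Theorem \ref{thm:main} to this perturbative situation,
and a complete proof in a few pages.

We have not estimated $\kappa$. Appendix \ref{sec:appendix} shows that the
critical energy corresponds to a value of $\eta$ between $\frac1{13}$ and
$\frac15$, which suggests the following.

\begin{question}
Can an explicit disk like the one in Section \ref{sec:hopf} be made to work for
all energies below $H(L_1)$?
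\end{question}

\section{Roundness of the planar restricted 3-body problem}\label{sec:round}

\begin{proof}[Proof of Proposition \ref{prop:round}]
Since $\Im(uv)=\langle u,i\bar v\rangle$, we complete the square in \eqref{eq:K}
by writing $u=w+i\mu\bar v$. Then
\[
\tfrac12|u|^2-\mu\Im(uv)=\tfrac12|w|^2-\tfrac12\mu^2|v|^2,\qquad
\langle u,iv\rangle=\langle w,iv\rangle+\mu\Re(v^2),
\]
and therefore
\[
K_{\mu,c}=\tfrac12\big(|w|^2+\omega^2|v|^2-m\big)+2|v|^2\langle w,iv\rangle
-\mu|v|^2g(2v^2),\qquad g(q)=\frac1{|1-q|}-1-\Re q .
\]
The function $g$ is smooth for $|q|<1$, with $g(0)=0$ and $Dg(0)=0$.

Write $z\in\C^2$ as $z=(y_1+ix_1,\,y_2+ix_2)$, put $x=x_1+ix_2$ and $y=y_1+iy_2$,
and define $L$ by
\[
v=\frac{\sqrt m}{\omega}\,x,\qquad w=\sqrt m\,y .
\]
As $u=(w_1+\mu v_2)+i(w_2+\mu v_1)$, we have
\[
\sum_j du_j\wedge dv_j=\sum_j dw_j\wedge dv_j
=\frac m\omega\sum_j dy_j\wedge dx_j=\frac m\omega\,\Omega .
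\]
The collision circle is the image of $\{x=0,\ |y|=1\}\subset S^3$. With
$\sigma=m/\omega^2$ we obtain
\begin{equation}\label{eq:G}
G=G_0+2\eta\,|x|^2\langle y,ix\rangle-\mu\eta^2\,|x|^2\,\sigma^{-2}g(2\sigma x^2).
\end{equation}
Here $\sigma=\eta^{2/3}m^{1/3}\le\frac1{16}$, and $q=2x^2$ satisfies $|q|\le8$ on
$B$. Thus $|\sigma q|\le\frac12$, and Taylor's formula
\[
\sigma^{-2}g(\sigma q)=\int_0^1(1-t)\,D^2g(t\sigma q)[q,q]\,dt
\]
bounds each derivative of $\sigma^{-2}g(2\sigma x^2)$ on $B$ independently of
$\sigma$. The estimate now follows from \eqref{eq:G}.
\end{proof}

\section{Surfaces of section near the Hopf flow}\label{sec:hopf}

Let $G\in C^\infty(B)$, $\Sigma=G^{-1}(0)$ and $X=i\nabla G$, and let $\phi_t$ be
the flow of $X$. For an object $f$ constructed from $G$, we write $f\approx f_0$
if $f-f_0$ tends to zero with all its derivatives as $G\to G_0$ in $C^\infty(B)$.
We shall require finitely many times that $G$ be close enough to $G_0$, and these
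requirements define $\mathcal U$.

On each ray from the origin, $G$ is negative for $|z|\le\frac12$, has positive
derivative for $\frac12\le|z|\le2$, and is positive at $|z|=2$. By the implicit
function theorem, $\Sigma$ is a regular level of the form
\[
\Sigma=\{r(z)z:z\in S^3\},\qquad r\approx1 .
\]
In particular $\Sigma$ is a three-sphere in the interior of $B$, and $X$ has no
zeros on it. Since $X(z)\approx iz$, we also have
\begin{equation}\label{eq:flow}
\phi_t(z)\approx e^{it}z\qquad\text{for }0\le t\le3\pi,\quad \tfrac12\le|z|\le\tfrac32 .
\end{equation}
We first find one periodic orbit and then straighten it.

\begin{lemma}\label{lem:orbit}
There are $a\in\Sigma$ and $\tau\approx2\pi$ with $\phi_\tau(a)=a$.
\end{lemma}

\begin{proof}
The function $t\mapsto\Omega(z,e^{it}z)=|z|^2\sin t$ has a simple zero at $2\pi$.
By \eqref{eq:flow} and the implicit function theorem, there is a smooth function
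$T\approx2\pi$ on $\{\frac12\le|z|\le\frac32\}$ such that $P(z)=\phi_{T(z)}(z)$
satisfies
\begin{equation}\label{eq:P}
\Omega(P(z),z)=0,\qquad P(z)\approx z .
\end{equation}
Write $z_t=\phi_t(z)$, and consider on $\Sigma$ the action
\[
A(z)=\int_0^{T(z)}\Omega(z_t,\dot z_t)\,dt .
\]
Let $\xi\in T_z\Sigma$ and $\xi_t=D\phi_t(z)\xi$. As $\xi_t$ is tangent to
$\Sigma$, we have $\Omega(\xi_t,\dot z_t)=dG(\xi_t)=0$. Hence the derivative of
the integrand in the direction $\xi$ is
\[
\Omega(\xi_t,\dot z_t)+\Omega(z_t,\dot\xi_t)=\frac{d}{dt}\Omega(z_t,\xi_t).
\]
Using $DP\,\xi=\xi_T+dT(\xi)\,\dot z_T$, we get
\[
dA(\xi)=\Omega(P,DP\,\xi)-\Omega(z,\xi).
\]
Differentiating the identity in \eqref{eq:P} gives
$0=\Omega(P,\xi)-\Omega(z,DP\,\xi)$. The sum of these two equations is
\begin{equation}\label{eq:dA}
dA(\xi)=\Omega\big(P(z)-z,\ \xi+DP\,\xi\big).
\end{equation}

Let $a$ be a maximum point of $A$ on the compact manifold $\Sigma$. By
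\eqref{eq:dA} and \eqref{eq:P}, the vector $P(a)-a$ is $\Omega$-orthogonal both to
$(I+DP(a))T_a\Sigma$ and to $a$. Together these span $\C^2$ over $\R$, because
$DP\approx I$ and $a$ is close to the unit normal of $T_a\Sigma$. Hence $P(a)=a$,
and we take $\tau=T(a)$.
\end{proof}

\begin{lemma}\label{lem:straight}
There is a diffeomorphism $\Phi\colon S^3\to\Sigma$ such that $Y=\Phi^*X$
satisfies $Y(z)\approx iz$ and has the circle $C=\{z\in S^3:z_2=0\}$ as an orbit.
\end{lemma}

\begin{proof}
Unitary maps preserve $B$, $G_0$ and $\Omega$, so we may assume $a=(|a|,0)$. By
\eqref{eq:flow}, the smooth loop
\[
\gamma\colon\R/2\pi\Z\to\Sigma,\qquad\gamma(s)=\phi_{\tau s/2\pi}(a),
\]
satisfies $\gamma(s)\approx(e^{is},0)$. Fix a smooth function $\chi$ on $[0,1]$
which vanishes near $0$ and has $\chi(1)=1$. Let $\Pi$ be the radial projection of
$\C^2\setminus\{0\}$ onto $\Sigma$, and for $z=(|z_1|e^{is},z_2)\in S^3$ put
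\[
\Phi(z)=\Pi\Big(z+\chi(|z_1|)\big(\gamma(s)-(e^{is},0)\big)\Big).
\]
This map is smooth, and $\Phi(z)\approx z$. It is thus a local diffeomorphism
between three-spheres, hence a covering, hence a diffeomorphism. From
$D\Phi\,Y=X\circ\Phi$ we get $Y(z)\approx iz$. Finally
$\Phi(e^{is},0)=\gamma(s)$, so $C$ is an orbit of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
By Lemma \ref{lem:straight} it suffices to find a section for $Y=(Y_1,Y_2)$ on
$S^3$. The function $R=Y_2-iz_2$ vanishes on $C$, because $Y$ is tangent to $C$.
Since $R\approx0$, we may assume that $|dR|\le\frac14$ on $S^3$. The spherical
distance from $z$ to $C$ is $\arcsin|z_2|\le2|z_2|$, and therefore
\[
|R(z)|\le\tfrac12|z_2|\qquad\text{on }S^3 .
\]
It follows that on $S^3\setminus C$ the angle $\theta=\arg z_2$ satisfies
\begin{equation}\label{eq:theta}
d\theta(Y)=\Im\frac{Y_2}{z_2}=1+\Im\frac R{z_2}\ \ge\ \frac12 .
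\end{equation}
Now consider the closed hemisphere
\[
D=\{z\in S^3:\ \Im z_2=0,\ \Re z_2\ge0\}.
\]
It is a smoothly embedded disk, and its boundary is the periodic orbit $C$. Its
interior is the set where $\theta\equiv0\pmod{2\pi}$, which is transverse to $Y$
by \eqref{eq:theta}. An orbit other than $C$ never meets $C$, so by
\eqref{eq:theta} it crosses the interior of $D$ in every time interval of length
$4\pi$. Thus $\mathcal D=\Phi(D)$ is a global disk-like surface of section for $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:round} there is a universal constant
$\kappa\in(0,\frac1{64}]$ such that $G=\frac1mK_{\mu,c}\circ L$ belongs to
$\mathcal U$ whenever $\eta<\kappa$. Define $\mu_0(c)$ by \eqref{eq:mu0}. If
$\mu_0(c)<\mu<1$, then $m<\kappa(2c-3)^{3/2}<\kappa\omega^3$, so $\eta<\kappa$ and
Theorem \ref{thm:hopf} applies.

The sphere $\Sigma=G^{-1}(0)$ lies in the interior of $B$. Hence
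$L(\Sigma)=K_{\mu,c}^{-1}(0)\cap L(B)$ is both open and closed in
$K_{\mu,c}^{-1}(0)$. It is connected and contains the collision circle, so it
equals $\Sigma_{\mu,c}$. Since $L$ is symplectic up to a constant factor, it
carries the flow of $G$ to that of $K_{\mu,c}$, up to a constant rescaling of
time. So $L(\mathcal D)$ is the required disk.
\end{proof}

\appendix

\section{The location of the critical energy}\label{sec:appendix}

The following comparison is not used in the proof. We claim that
\[
\eta\le\tfrac1{13}\ \Longrightarrow\ -c<H(L_1),\qquad\qquad
\eta\ge\tfrac15\ \Longrightarrow\ -c>H(L_1).
\]
Write $H=\frac12|p+i(q-\mu)|^2+U(q)$. It is classical that $H(L_1)$ is the maximum
of $U$ on the segment between the primaries. For $0<r<1$ one computes
\[
2\big(U(r)+c\big)=\omega^2-f(r),\qquad f(r)=r^2+\frac{2m}r+\frac{2\mu r^2}{1-r},
\]
so that $H(L_1)+c$ has the sign of $\omega^2-\min f$. The inequality of arithmetic
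and geometric means, and evaluation at $r=\frac12m^{1/3}$, give
\[
3\,m^{2/3}\le\min f\le\tfrac{21}4\,m^{2/3}.
\]
The claim follows because $\omega^2=\eta^{-2/3}m^{2/3}$, while
$13^{2/3}>\frac{21}4$ and $5^{2/3}<3$.

Thus the whole range \eqref{eq:mu0} lies below the first critical value. The
exponent $\frac32$ in \eqref{eq:mu0} is also the best possible for a subcritical
range: if $m=(2c-3)^{3/2}$ and $c\to\frac32$, then $\eta\to1$, and the energy is
eventually above $H(L_1)$.

\end{document}
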